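\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\price}{price}

\begin{document}
\title{Tight Bounds for the Weighted $k$-server Problem\\ on Uniform Metrics against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the weighted $k$-server problem on a uniform metric space, each move of the $i^{\text{th}}$ server costs $\beta_i$. Chiplunkar and Vishwanathan gave a randomized memoryless algorithm for this problem whose competitive ratio against an adaptive online adversary is $\alpha_k\approx1.598^{2^k}$, and deduced that a deterministic $\alpha_k^2$-competitive algorithm exists.

We determine both the deterministic ratio and the randomized ratio against adaptive online adversaries up to an absolute constant factor. Both are $\Theta(2^k\gamma^{2^k})$, where $\gamma=1.1390\ldots$ is the growth constant of the sequence $n_0=1$, $n_k=\lfloor(n_{k-1}+2)^2/4\rfloor$. In particular, there is a deterministic $O(\alpha_k^{0.28})$-competitive algorithm. It repeatedly extracts minimal families of sets with empty intersection, and the analysis trades the size of the union of such a family against the cost of finding it.

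For the generalized $k$-server problem on weighted uniform metrics, we show that no algorithm, even with memory, beats $\alpha_k$ against adaptive online adversaries, and that the deterministic ratio is $\Theta(\alpha_k)$.
\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse et al.\ \cite{MMS}, requests arrive one by one at points of a metric space, and each must be covered by one of $k$ servers before the next is revealed. An online algorithm is $c$-\textit{competitive} against an adversary if its (expected) cost is at most $c$ times the adversary's (expected) cost, plus a constant independent of the requests. For identical servers, Coester et al.\ \cite{CKZ} recently showed that the optimal deterministic ratio is $k$.

In the weighted $k$-server problem, studied by Fiat and Ricklin \cite{FR}, the $i^{\text{th}}$ server pays $\beta_i$ per unit of distance, and one asks for a ratio that depends on $k$ alone. Such a ratio has just been shown to exist on arbitrary metrics, for $k=3$ by Faghfoor Maghrebi and Zhang \cite{FZ}, and for all $k$ by Bienkowski \cite{Bie} and Celli et al.\ \cite{Celli}. The last of these papers shows that it is a tower function of $k$. We consider uniform metrics, where the problem is paging with a different replacement cost for each cache slot. There the deterministic ratio for $k=2$ is $5$ \cite{CS}.

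Chiplunkar and Vishwanathan \cite{CV13} proved that the best ratio of a randomized \textit{memoryless} algorithm on uniform metrics, against an adaptive online adversary, is given by
\[\alpha_k=\alpha_{k-1}^2+3\alpha_{k-1}+1,\qquad\alpha_0=0.\]
This is $\Theta(\delta^{2^k})$ with $\delta=1.5979\ldots$. By a theorem of Ben-David et al.\ \cite{BBKTW}, it follows that some deterministic algorithm is $\alpha_k^2$-competitive. To our knowledge, $\alpha_k$ and $\alpha_k^2$ have remained the best upper bounds in their respective models, even when memory is allowed. The later deterministic bounds are $2^{2^{k+O(\log k)}}$ for the generalized work function algorithm \cite{BEK}, and $2^{2^{k+3}}$ for a variant of the Fiat--Ricklin algorithm \cite{BEKN}. In the other direction, Bansal et al.\ \cite{BEK} proved a deterministic lower bound of $\Omega(2^{2^{k-4}})$. Thus the deterministic ratio was known to be doubly exponential, but even its logarithm was known only up to a constant factor. The weaker oblivious adversary behaves differently: against it the randomized ratio lies between $\Omega(2^k)$ and $20^k$ \cite{AC,BMC,Hwang}.

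We close the gap for deterministic algorithms and for adaptive adversaries. Define
\[n_0=1,\qquad n_k=\left\lfloor\frac{(n_{k-1}+2)^2}{4}\right\rfloor.\]
The sequence begins $1,2,4,9,30,256,16641$, and $n_k=4\gamma^{2^k}-O(1)$ with $\gamma=1.1390\ldots$.

\begin{theorem}\label{thm_ub}
There is an absolute constant $c$ such that, for every $k$ and all weights, the weighted $k$-server problem on uniform metric spaces has a deterministic $c\,2^kn_k$-competitive algorithm.
\end{theorem}

\begin{theorem}\label{thm_lb}
For every $k$ and every $c<2^kn_k/12-1$, there are weights for which no randomized algorithm, with or without memory, is $c$-competitive against an adaptive online adversary on the uniform metric space with $n_k$ points.
\end{theorem}

Hence the optimal ratio is $\Theta(2^k\gamma^{2^k})=O(\alpha_k^{0.28})$ in both models. Against adaptive adversaries, randomness gains at most a constant factor, whereas memory reduces the ratio to less than its cube root for large $k$.

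The algorithm behind Theorem \ref{thm_ub} is explicit. Like that of Fiat and Ricklin \cite{FR}, it runs in nested phases, with one level of nesting for each server. A phase returns small sets of points, each of which forces the adversary either to pay or to keep a heavier server in that set. These sets play the role of the request lists of Bansal et al.\ \cite{BEK}, but they are built online, and almost every set that is produced gets used at the next level.

The sequence $n_k$ and the set system behind Theorem \ref{thm_lb} are due to Bansal et al.\ \cite{BEK}. Their argument counts the candidate positions of the heaviest server, of which there are $n_{k-1}$, roughly the square root of the true ratio. We gain a factor from every server by averaging over many adversaries, a method that goes back to Manasse et al.\ \cite{MMS}. The way in which we label these adversaries also appears in the deterministic lower bound of Celli et al.\ \cite{Celli} for non-uniform metrics.

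Our methods also apply to the \textit{generalized} $k$-server problem \cite{KT} on weighted uniform metrics. Here the $i^{\text{th}}$ server moves in its own uniform space $M_i$ at cost $\beta_i$ per move. A request names one point of each space, and is served if some server is at the point named in its space. The journal version \cite{CV20} of \cite{CV13} gives an $\alpha_k$-competitive memoryless algorithm against adaptive online adversaries for this problem too. We show that here memory does not help, and that derandomization costs only a constant factor.

\begin{theorem}\label{thm_gen}
The generalized $k$-server problem on weighted uniform metrics has a deterministic $O(\alpha_k)$-competitive algorithm. For every $c<\alpha_k$, there are spaces and weights for which no randomized algorithm is $c$-competitive against an adaptive online adversary.
\end{theorem}

\section{Preliminaries and Techniques}

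We order and scale the weights so that $1=\beta_1\leq\cdots\leq\beta_k$. A \textit{configuration} is a $k$-tuple of points, not necessarily distinct. An adaptive online adversary \cite{BBKTW} chooses each request knowing the algorithm's earlier moves, and must serve it before seeing the algorithm's response. A deterministic algorithm that is $c$-competitive against the offline optimum is also $c$-competitive against such an adversary. The additive constant in the definition of competitiveness may depend on the weights. All constants hidden in asymptotic notation are absolute.

\subsection{The Sequence $n_k$}

From the definition, for $j\geq1$ we have
\begin{equation}\label{eqn_n}
\frac{n_{j-1}(n_{j-1}+3)}{4}\leq n_j\leq\frac{(n_{j-1}+2)^2}{4}.
\end{equation}
Therefore $n_j/4\geq(n_{j-1}/4)^2$ for all $j\geq1$, and $(n_j+3)/4\leq((n_{j-1}+3)/4)^2$ for $j\geq3$. So $(n_j/4)^{2^{-j}}$ increases to a limit $\gamma$, and $n_j\leq4\gamma^{2^j}\leq n_j+3$ for $j\geq2$. Taking $j=6$ gives $\gamma=1.1390\ldots$. Also, $n_6>2^{14}$ implies $n_8>2^{50}$, and hence
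\begin{equation}\label{eqn_large}
n_{t-2}\geq2^{10}\cdot16^t\quad\text{for all }t\geq10.
\end{equation}

\subsection{Critical Families}

A tuple of points \textit{hits} a set if one of its entries lies in the set, and \textit{misses} it otherwise. Our families consist of finite nonempty sets, and may contain repeated members.

\begin{definition}
A family is $g$-\textit{pierceable} if some $g$-tuple hits all its members. It is $g$-\textit{critical} if it is not $g$-pierceable, but every proper subfamily is.
\end{definition}

Every finite family that is not $g$-pierceable contains a $g$-critical subfamily. We need two facts about such families. The first is a standard linear algebra bound for skew set-pair systems (compare Frankl \cite{Frankl}). This kind of polynomial argument was applied to server problems by Bansal et al.\ \cite{BEKN}.

\begin{lemma}\label{lem_triangular}
Let $C_1,\ldots,C_s$ be sets of size at most $m$, and let $z_1,\ldots,z_s$ be $g$-tuples such that each $z_i$ misses $C_i$ and hits $C_1,\ldots,C_{i-1}$. Then $s\leq(m+1)^g$. In particular, a $g$-critical family of sets of size at most $m$ has at most $(m+1)^g$ members.
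\end{lemma}

\begin{proof}
Identify the points involved with distinct real numbers, and let
\[P_i(X_1,\ldots,X_g)=\prod_{l=1}^g\prod_{p\in C_i}(X_l-p).\]
Then $P_i(z)=0$ if and only if $z$ hits $C_i$. The matrix $(P_i(z_{i'}))$ is thus triangular with nonzero diagonal, so the $P_i$ are linearly independent. They have degree at most $m$ in each variable, and hence lie in a space of dimension $(m+1)^g$. For a critical family, let $z_i$ be a tuple hitting all members other than $C_i$.
\end{proof}

The second fact is classical in the theory of $\tau$-critical hypergraphs; see \cite{EG,Tuza}.

\begin{lemma}\label{lem_union}
If $C_1,\ldots,C_s$ is a $1$-critical family, then
\[|C_1\cup\cdots\cup C_s|\leq\sum_{i=1}^s|C_i|-s(s-2).\]
In particular, if $|C_i|\leq m$ for all $i$, then the union has at most $\lfloor(m+2)^2/4\rfloor$ points.
\end{lemma}

\begin{proof}
For each $i$ there is a point that lies in every member except $C_i$. These $s$ points are distinct, and the sum counts each of them $s-1$ times instead of once. Finally, $sm-s(s-2)=s(m+2-s)\leq(m+2)^2/4$.
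\end{proof}

\subsection{Trading Size against Cost}

We outline the upper bound. Suppose that the $j-1$ lightest servers produce sets $C$ with the following guarantee: the adversary pays one unit, unless it keeps one of its servers $j,\ldots,k$ in $C$. If some of these sets have empty intersection, then a stationary $j^{\text{th}}$ server misses one of them. So their union has the same guarantee with respect to the servers $j+1,\ldots,k$. The algorithm forces an empty intersection by repeatedly moving its own $j^{\text{th}}$ server to a common point of the sets seen so far.

By Lemma \ref{lem_union}, sets at level $j$ have size at most $n_j$. By Lemma \ref{lem_triangular}, each is made from at most $n_{j-1}+1$ sets of the level below. This suggests a ratio of $\prod_j(n_{j-1}+1)=\Theta(4^kn_k)$. However, a critical family can have a union of size close to $n_j$ only if it has about $n_{j-1}/2$ members. A larger family costs more to produce, but its union is smaller, and this makes the higher levels cheaper. We save a factor of $2^k$ by bounding a linear combination of the size and the cost of each set.

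For this accounting to work, the sets that are left out of one critical family must be kept and used in later ones. Thus a phase must be long, which requires the weights to be well separated. If instead two consecutive weights at a high level are close, we place the two servers in a single level. This turns sets of size $m$ into sets of size $O(m^3)$ rather than $\Theta(m^4)$, and the gain outweighs all other losses.

\section{Proof of the Upper Bound}\label{sec_ub}

\subsection{Defining the Phases}

The algorithm has a set of \textit{levels}. This is either $\{1,\ldots,k\}$, or the same set with one index $t-1$ removed, where $3\leq t\leq k$. For a level $j>1$, let $j^-$ be the preceding level and let $g_j=j-j^-\in\{1,2\}$. The servers $j^-+1,\ldots,j$ are the \textit{active} servers of level $j$. Let $Q_1=1$. Each level $j>1$ has positive integer parameters $Q_j$ and $D_j$, to be chosen later, such that
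\begin{equation}\label{eqn_param}
Q_j\leq\beta_{j^-+1}\qquad\text{and}\qquad D_jQ_{j^-}\text{ divides }Q_j.
\end{equation}
Let $\rho_j$ be the total weight of the active servers of level $j$, divided by $Q_j$.

A $j$-\textit{phase} serves a block of consecutive requests, moves only the servers $1,\ldots,j$, and returns a list of $Q_j$ sets. Requests that are already covered by any of the $k$ servers cause no action.

A $1$-phase serves the next two uncovered requests with the first server, and returns the set consisting of these two points. The two points are distinct, and the cost is $2$.

For $j>1$, a $j$-phase maintains a family of sets called the \textit{pool}, which is initially empty. It repeats the following \textit{stage}.
\begin{enumerate}
\item Move the active servers so that they hit every set in the pool.
\item Run $Q_j/(D_jQ_{j^-})$ consecutive $j^-$-phases, and add the $Q_j/D_j$ sets that they return to the pool.
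\item While the pool is not $g_j$-pierceable and the output list has fewer than $Q_j$ sets, remove a $g_j$-critical subfamily from the pool and append its union to the output list.
\item If the output list has $Q_j$ sets, discard the pool, return the list, and end the phase.
\end{enumerate}
Step 3 ensures that step 1 of the next stage is possible. The algorithm runs one $k$-phase after another.

By induction, the sets returned by a $j$-phase consist of points that were requested while uncovered during that phase. The servers $j+1,\ldots,k$ do not move during the phase, so they miss all these sets.

Let $K_j$ be the supremum, over all inputs and all completed $j$-phases, of the cost of the phase divided by $Q_j$. Thus $K_1=2$.

\begin{lemma}[Boundedness of the pool]\label{lem_pool}
Let $j>1$ be a level. Suppose that $j^-$-phases return sets of size at most $m$, and let $\nu=(m+1)^{g_j}$. Then the following hold for every $j$-phase.
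\begin{enumerate}
\item At any time, the sets in the pool come from at most $\nu$ stages.
\item At most $\nu(D_j+1)$ stages are completed.
\item The returned sets have size at most $\nu m$. If $g_j=1$, they have size at most $\lfloor(m+2)^2/4\rfloor$.
\end{enumerate}
Consequently,
\begin{equation}\label{eqn_K}
K_j\leq\nu\left(1+\frac{1}{D_j}\right)\left(K_{j^-}+D_j\rho_j\right).
\end{equation}
\end{lemma}

\begin{proof}
Take sets $C_1,\ldots,C_s$ in the pool that come from distinct stages, in chronological order. Let $z_i$ be the position of the active servers in the stage that produced $C_i$. Then $z_i$ misses $C_i$. The sets $C_1,\ldots,C_{i-1}$ were in the pool when that stage began, so $z_i$ hits them. Lemma \ref{lem_triangular} gives $s\leq\nu$.

Each critical family has at most $\nu$ members, so step 3 removes at most $\nu Q_j$ sets in the whole phase. By the first part, the pool never holds more than $\nu Q_j/D_j$ sets. Since each stage adds $Q_j/D_j$ sets, the second part follows. The third part follows from Lemmas \ref{lem_triangular} and \ref{lem_union}. Finally, each stage costs at most $\rho_jQ_j+K_{j^-}Q_j/D_j$, which gives (\ref{eqn_K}).
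\end{proof}

In particular, if $1,\ldots,j$ are all levels, then $j$-phases return sets of size at most $n_j$.

\subsection{Bounding the Adversary's Cost}

Fix any offline solution. Its moves \textit{within} a phase are those made between serving the first request and serving the last request of the phase.

\begin{lemma}\label{lem_adv}
Suppose that the offline solution moves none of its servers $j+1,\ldots,k$ within a completed $j$-phase, and let $Y$ be the set of their positions. Then its cost within the phase is at least the number of returned sets that are disjoint from $Y$.
\end{lemma}

\begin{proof}
We use induction on the level. For $j=1$, if the returned set is disjoint from $Y$, then the first server must serve two distinct points, and so it pays at least $1$.

Let $j>1$. If the solution moves an active server of level $j$ within the phase, then by (\ref{eqn_param}) it pays at least $Q_j$, the number of returned sets. Otherwise its active servers stay at some $g_j$-tuple $z$. A returned set disjoint from $Y$ is the union of a $g_j$-critical family, and $z$ misses some member of that family. This member is missed by all of the offline servers $j^-+1,\ldots,k$. Each item added to the pool is used in at most one critical family, so different returned sets give different items. Now apply the induction hypothesis to each $j^-$-phase inside the phase, and add.
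\end{proof}

For $j=k$ we have $Y=\emptyset$. So the offline solution pays at least $Q_k$ within every completed $k$-phase, while the algorithm pays at most $K_kQ_k$. By Lemma \ref{lem_pool} and induction on the level, the cost of an unfinished phase is bounded independently of the requests. Hence \textit{the algorithm is $K_k$-competitive}.

\subsection{Bounding the Algorithm's Cost}

In this subsection all of $1,\ldots,k$ are levels. We distribute the cost of each completed phase among the sets that it returns.

\begin{definition}
The \textit{price} of the set returned by a $1$-phase is $2$. For $j>1$, the \textit{overhead} of a $j$-phase is the cost of moving the $j^{\text{th}}$ server in it, plus the total price of the sets discarded in step 4. The price of a returned set is the total price of its critical family, plus a $1/Q_j$ fraction of the overhead.
\end{definition}

By induction, prices are nonnegative, and the prices of the sets returned by a phase add up to its cost. The sets produced in one stage of a $j$-phase therefore have total price at most $K_{j-1}Q_j/D_j$. By the first two parts of Lemma \ref{lem_pool}, the overhead is at most $h_jQ_j$, where
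\begin{equation}\label{eqn_h}
h_j=(n_{j-1}+1)\left(\frac{K_{j-1}}{D_j}+(D_j+1)\rho_j\right).
\end{equation}
We also put $h_1=2$. The next lemma is the central step of the analysis.

\begin{lemma}[Size versus price]\label{lem_price}
Let $\varepsilon>0$. Define $E_1=h_1$ and, for $j>1$,
\[E_j=\frac{n_{j-1}+3+\varepsilon E_{j-1}}{2}\cdot E_{j-1}+h_j.\]
Then every set $C$ returned by a $j$-phase satisfies $|C|+\varepsilon\price(C)\leq n_j+\varepsilon E_j$.
\end{lemma}

\begin{proof}
For $j=1$ this holds with equality. Let $j>1$ and $A=n_{j-1}+\varepsilon E_{j-1}$, and suppose that $C$ is the union of the critical family $C_1,\ldots,C_s$. By Lemma \ref{lem_union} and induction,
\[|C|+\varepsilon\price(C)\leq\sum_{i=1}^s\bigl(|C_i|+\varepsilon\price(C_i)\bigr)-s(s-2)+\varepsilon h_j\leq s(A+2-s)+\varepsilon h_j.\]
Over the integers, $s(A+2-s)$ is maximized at an integer $\sigma$ nearest to $(A+2)/2$, so $\sigma\leq(A+3)/2$. The number $\sigma(n_{j-1}+2-\sigma)$ is an integer not exceeding $(n_{j-1}+2)^2/4$, and hence is at most $n_j$. Therefore
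\[s(A+2-s)\leq\sigma(n_{j-1}+2-\sigma)+\sigma\varepsilon E_{j-1}\leq n_j+\varepsilon\cdot\frac{A+3}{2}\cdot E_{j-1}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem_overhead}
Let $\eta_j=h_j/(2^jn_j)$. If $\sum_{j=1}^k\eta_j\leq H$, then $K_k\leq6H\cdot2^kn_k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_price} with $\varepsilon=1/(3H\cdot2^k)$, and let $u_j=E_j/(2^jn_j)$. By (\ref{eqn_n}),
\[\frac{n_{j-1}+3+\varepsilon E_{j-1}}{2}\leq\frac{n_{j-1}+3}{2}\left(1+\frac{\varepsilon E_{j-1}}{n_{j-1}}\right)\leq\frac{2n_j}{n_{j-1}}\left(1+\varepsilon2^{j-1}u_{j-1}\right).\]
Hence $u_j\leq(1+\varepsilon2^{j-1}u_{j-1})u_{j-1}+\eta_j$. We claim that
\[u_j\leq\exp(2^{j-k})\sum_{i=1}^j\eta_i\quad\text{for }1\leq j\leq k.\]
This holds for $j=1$, since $u_1=\eta_1$. If it holds for $j-1$, then $u_{j-1}\leq3H$. So $1+\varepsilon2^{j-1}u_{j-1}\leq\exp(2^{j-1-k})$, and the claim follows for $j$.

In particular $E_k\leq3H\cdot2^kn_k$. By Lemma \ref{lem_price}, every set returned by a $k$-phase has price at most $E_k+n_k/\varepsilon\leq6H\cdot2^kn_k$. The cost of the phase is the sum of $Q_k$ such prices.
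\end{proof}

\subsection{Proof of Theorem \ref{thm_ub}}

Let $B_j$ be the largest power of $2$ not exceeding $\beta_j$. We choose the parameters in one of two ways, depending on the weights.

\begin{lemma}[Separated weights]\label{lem_separated}
If $\beta_j\geq4^j\beta_{j-1}$ for all $j$ with $10\leq j\leq k$, then the parameters can be chosen so that $K_k=O(2^kn_k)$.
\end{lemma}

\begin{proof}
Let all of $1,\ldots,k$ be levels, and let $Q_j=B_j$. Let $D_j=1$ for $j<10$ and $D_j=4^j$ for $j\geq10$. Since $D_jB_{j-1}$ is a power of $2$ not exceeding $\beta_j$, it divides $B_j$. So (\ref{eqn_param}) holds, and $\rho_j\leq2$.

We first derive a weaker bound. Let $\kappa_j=K_j/(4^jn_j)$. From (\ref{eqn_K}) and $n_{j-1}+1\leq4n_j/n_{j-1}$, we get
\[\kappa_j\leq\left(1+\frac{1}{D_j}\right)\left(\kappa_{j-1}+\frac{8}{n_{j-1}}\right).\]
Both $\prod_j(1+1/D_j)$ and $\sum_j1/n_j$ converge, so all $\kappa_j$ are bounded by an absolute constant $\kappa$. Substituting in (\ref{eqn_h}), for $j>1$ we obtain
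\[\eta_j\leq\frac{4}{2^jn_{j-1}}\left(\frac{\kappa\,4^{j-1}n_{j-1}}{D_j}+4D_j\right)\leq\frac{\kappa\,2^j}{D_j}+\frac{2^{j+4}}{n_{j-1}}.\]
The right hand side is summable over all $j$, and $\eta_1=1/2$. So Lemma \ref{lem_overhead} applies with an absolute constant $H$.
\end{proof}

For the other case, consider a level with $g_j=D_j=1$ and $\rho_j\leq2$, whose incoming sets have size at most $m$, where $m\geq2$. For such a level, (\ref{eqn_K}) gives
\begin{equation}\label{eqn_crude}
K_j\leq2(m+1)(K_{j-1}+2),\qquad\text{and hence}\qquad K_j+2\leq4m(K_{j-1}+2).
\end{equation}

\begin{lemma}[Two close weights]\label{lem_close}
If $\beta_t<4^t\beta_{t-1}$ for some $t$ with $10\leq t\leq k$, then the parameters can be chosen so that $K_k\leq n_k$.
\end{lemma}

\begin{proof}
Let all indices except $t-1$ be levels, and let $D_j=1$ throughout. Let $Q_t=B_{t-1}$, and $Q_j=B_j$ for all other levels. Then (\ref{eqn_param}) holds, $\rho_t\leq4^{t+1}$, and $\rho_j\leq2$ for $j\neq t$.

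For $1<j\leq t-2$, (\ref{eqn_crude}) and $n_j\geq n_{j-1}^2/4$ give $(K_j+2)/n_j\leq16(K_{j-1}+2)/n_{j-1}$. Writing $m=n_{t-2}$, we thus have $K_{t-2}\leq16^{t-2}m$. At level $t$ we have $\nu=(m+1)^2\leq4m^2$. By Lemma \ref{lem_pool}, $t$-phases return sets of size at most $4m^3$, and
\[K_t+2\leq8m^2\left(16^{t-2}m+4^{t+1}\right)+2\leq16^tm^3.\]
So $L_t=16^tm^3$ bounds both $K_t+2$ and the size of the sets returned at level $t$. For $j>t$, it follows inductively from (\ref{eqn_crude}) and Lemma \ref{lem_pool} that $L_j=4L_{j-1}^2$ bounds both $K_j+2$ and the size of the sets returned at level $j$. By (\ref{eqn_large}) we have $4L_t\leq(m/4)^4$, and therefore
\[4L_k=(4L_t)^{2^{k-t}}\leq(n_{t-2}/4)^{2^{k-t+2}}\leq n_k/4.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_ub}}]
Every weight vector satisfies the hypothesis of Lemma \ref{lem_separated} or that of Lemma \ref{lem_close}. In both cases $K_k=O(2^kn_k)$, and the algorithm is $K_k$-competitive.
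\end{proof}

The constant in Theorem \ref{thm_ub} is large, and we have not optimized it. The simplest choice of parameters already improves the earlier bounds for small $k$.

\begin{corollary}\label{cor_small}
There is a deterministic algorithm whose competitive ratio is less than $\alpha_k^2$ for every $k\geq3$, and less than $\alpha_k$ for every $k\geq5$.
\end{corollary}

\begin{proof}
Use all levels, with $Q_j=B_j$ and $D_j=1$. By (\ref{eqn_crude}), $K_3\leq260$, $K_4\leq5240$ and $K_5\leq325004$, whereas $\alpha_3=41$, $\alpha_4=1805$ and $\alpha_5=3263441$. By (\ref{eqn_n}) and induction, $4n_j\leq\alpha_j$ for $j\geq3$. So for $j>5$ we have inductively $K_j+2\leq4n_{j-1}(K_{j-1}+2)\leq\alpha_{j-1}^2<\alpha_j$.
\end{proof}

\section{Proof of the Lower Bound}

\subsection{Constructing Adversaries}

Let $s_1,\ldots,s_k\geq2$ be integers, and write $[s]=\{1,\ldots,s\}$. A \textit{label} is an element of $[s_1]\times\cdots\times[s_k]$. Let $S=s_1\cdots s_k$ be the number of labels. The next lemma gives conditions under which $S-1$ adversaries together pay little more than the algorithm.

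\begin{lemma}\label{lem_average}
Suppose that we are given a request $r(a)$ for each label $a$, a label $\lambda(x)$ for each configuration $x$, and a configuration $y(a,b)$ for each pair of labels, such that the following hold.
\begin{enumerate}
\item The configuration $x$ does not serve $r(\lambda(x))$, and $\lambda(x)_j$ depends only on $x_j,\ldots,x_k$.
\item The configuration $y(a,b)$ serves $r(a)$ whenever $b\neq a$, and $y(a,b)_j$ depends only on $a_{j+1},\ldots,a_k$ and $b_j,\ldots,b_k$.
\end{enumerate}
Then for every $c<S-1$, there are weights for which no randomized algorithm is $c$-competitive against an adaptive online adversary.
\end{lemma}

\begin{proof}
Let $\beta_j=R^{j-1}$, where $R$ is large. Fix an algorithm. We define $S-1$ adversaries, all of which issue the same requests. When the algorithm is in configuration $x$, with label $a=\lambda(x)$, they request $r(a)$. At this time they hold the $S-1$ labels other than $a$, one each. The holder of $b$ serves the request by moving to $y(a,b)$. The algorithm then moves to some $x'\neq x$, with label $a'=\lambda(x')$. If $a'\neq a$, the holder of $a'$ exchanges its label for $a$. Each of these adversaries is adaptive and online.

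Let $j$ be the largest index with $x'_j\neq x_j$, so that the algorithm paid at least $\beta_j$. By the first condition, $a$ and $a'$ agree in all coordinates above $j$. Consider the moves that the adversaries make to serve the next request. By the second condition, those that kept their labels move none of the servers $j,\ldots,k$. The one that changed its label, if there is one, moves none of the servers $j+1,\ldots,k$. Their total cost is therefore at most
\[\beta_j+(S-1)\sum_{i<j}\beta_i\leq\left(1+\frac{S-1}{R-1}\right)\beta_j.\]
Let $ALG\geq T$ be the expected cost of the algorithm on $T$ requests. Apart from the bounded cost of serving the first request, some adversary has expected cost at most
\[\left(\frac{1}{S-1}+\frac{1}{R-1}\right)ALG.\]
Choose $R$ so that $c$ times this coefficient is less than $1$, and let $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lb}}

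Let $s_j=\lceil n_{j-1}/2\rceil+1$, so that $2\leq s_j\leq n_{j-1}+1$ and $s_j(n_{j-1}+2-s_j)=n_j$. We use the following set system of Bansal et al.\ \cite{BEK}. For each $j\geq1$ and each set $Z$ of $n_j$ points, fix distinct points $z_1,\ldots,z_{s_j}\in Z$, called its \textit{pivots}. Partition the remaining points of $Z$ into sets $F_1,\ldots,F_{s_j}$, each of size $n_{j-1}+1-s_j$. The $i^{\text{th}}$ \textit{child} of $Z$ is
\[F_i\cup\{z_l:l\neq i\}.\]
Each child has $n_{j-1}$ points. The children have union $Z$ and empty intersection, and the $i^{\text{th}}$ pivot lies in every child except the $i^{\text{th}}$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_lb}}]
A label $a$ determines a chain $Z_k\supseteq\cdots\supseteq Z_0$, where $Z_k$ is the whole space and $Z_{j-1}$ is child number $a_j$ of $Z_j$. Note that $Z_j$ depends only on $a_{j+1},\ldots,a_k$. Let $r(a)$ be the unique point of $Z_0$.

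Given a configuration $x$, define $a=\lambda(x)$ from the top down: $a_j$ is the least index of a child of $Z_j$ that does not contain $x_j$. Then $r(a)\neq x_j$ for all $j$, and the first condition of Lemma \ref{lem_average} holds.

Given labels $a$ and $b$, we define $y=y(a,b)$ from the top down, using the chain of $a$. Call an index $j\geq0$ \textit{covered} if $Z_j$ contains one of $y_{j+1},\ldots,y_k$. If $j\geq1$ is covered, let $i$ be the least index of a child of $Z_j$ that contains one of these points. Otherwise, let $i=b_j$. In both cases, let $y_j$ be the $i^{\text{th}}$ pivot of $Z_j$. Then $y_j$ depends only on $a_{j+1},\ldots,a_k$ and $b_j,\ldots,b_k$.

If $j$ is covered, then so is $j-1$, because the $i^{\text{th}}$ child contains one of $y_{j+1},\ldots,y_k$ and every other child contains $y_j$. If $j$ is not covered and $b_j\neq a_j$, then $y_j\in Z_{j-1}$, and again $j-1$ is covered. Hence $0$ is covered whenever $b\neq a$, which means that $y$ serves $r(a)$. So the second condition holds as well.

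It remains to estimate $S$. By (\ref{eqn_n}), we have $s_j\geq(n_{j-1}+2)/2\geq2n_j/(n_{j-1}+2)$. Therefore
\[S\geq\frac{2^kn_k}{\prod_{j\geq0}(1+2/n_j)}\geq\frac{2^kn_k}{12},\]
since the first four factors in the denominator multiply to $11$, and the others to at most $\exp(\sum_{j\geq4}2/n_j)<e^{0.08}<12/11$. The theorem now follows from Lemma \ref{lem_average}.
\end{proof}

Theorem \ref{thm_gen} is proved along the same lines in the Appendix.

\section{Concluding Remarks}

We have shown that the competitive ratio of the weighted $k$-server problem on uniform metrics is $\Theta(2^k\gamma^{2^k})$, both for deterministic algorithms and for randomized algorithms against adaptive adversaries. We have not determined the constant factor, nor the exact ratio for any $k\geq3$. For $k=3$ and $k=4$, Corollary \ref{cor_small} improves the deterministic bound $\alpha_k^2$, but not the randomized bound $\alpha_k$.

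The two problems that we considered have different bases, $1.139\ldots$ and $1.597\ldots$. The difference comes from Lemma \ref{lem_union}. When all servers share one space, the points that make a family critical also cause its members to overlap, and this keeps the union small. When each server has its own space, no such overlap is forced. By Theorem \ref{thm_gen} and \cite{CV20}, the ratio of the generalized problem against adaptive online adversaries is exactly $\alpha_k$. We do not know whether its deterministic ratio is exactly $\alpha_k$ too.

Finally, against oblivious adversaries, the base of the exponential is only known to lie between $2$ and $20$ \cite{AC,Hwang}. Our algorithm avoids losing a constant factor at every level, and it is natural to ask whether the same can be done in that model.

\section*{Appendix}
\appendix

\section{Proof of Theorem \ref{thm_gen}}

Let $N_j=\alpha_j+1$, so that $N_0=1$ and $N_j=N_{j-1}(N_{j-1}+1)$. By induction, $N_j\geq n_j$.

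\begin{proof}[\textbf{Proof of the upper bound}]
Regard the spaces $M_1,\ldots,M_k$ as disjoint, and a request as a $k$-element subset of their union. A configuration then serves a request exactly when it hits it. We run the algorithm of Section \ref{sec_ub} with three changes.
\begin{enumerate}
\item A $1$-phase returns the union of its two uncovered requests. These requests name different points of $M_1$.
\item In the definitions of pierceable and critical families at level $j$, the tuples range over the possible positions of the active servers, each in its own space.
\item The \textit{size} of a set $C$ now means $\max_i|C\cap M_i|$.
\end{enumerate}
Lemma \ref{lem_triangular} still holds, using the polynomials $\prod_l\prod_{p\in C_i\cap M_l}(X_l-p)$, where $l$ ranges over the active servers. Lemma \ref{lem_adv} is unchanged. So is Lemma \ref{lem_pool}, except that only the bound $\nu m$ on the size of the returned sets remains. Thus, if $1,\ldots,j$ are all levels, then $j$-phases return sets of size at most $N_j$.

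If the weights satisfy the hypothesis of Lemma \ref{lem_separated}, use the parameters chosen there. Then (\ref{eqn_K}) gives
\[\frac{K_j}{N_j}\leq\left(1+\frac{1}{D_j}\right)\left(\frac{K_{j-1}}{N_{j-1}}+\frac{2D_j}{N_{j-1}}\right).\]
Since $\prod_j(1+1/D_j)$ and $\sum_jD_j/N_{j-1}$ converge, $K_k=O(N_k)$.

Otherwise, use the parameters of Lemma \ref{lem_close}. From level $t$ upwards, its proof needs only the size bound $\nu m$. Of the sequence $n_j$ it uses only that $n_1=2$, that $n_j\geq n_{j-1}^2/4$, that (\ref{eqn_large}) holds, and that $n_j$ bounds the size of the sets at each level $j\leq t-2$. The sequence $N_j$ has all these properties, so $K_k\leq N_k$.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound}]
Lemma \ref{lem_average} does not depend on the form of the requests, so it applies here too. Let $s_j=N_{j-1}+1$, so that $s_1\cdots s_j=N_j$ and $S-1=\alpha_k$. Let $M_j=[s_j]$. Labels are then the same as configurations, and we put $\lambda(x)=x$.

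For each $j$ and each $v\in M_j$, fix a bijection
\[\pi_{j,v}:M_1\times\cdots\times M_{j-1}\to M_j\setminus\{v\}.\]
This is possible because both sets have $N_{j-1}$ elements. Let $r(a)$ name the point $\pi_{j,a_j}(a_1,\ldots,a_{j-1})$ in $M_j$. This point differs from $a_j$, so the first condition of Lemma \ref{lem_average} holds.

To define $y(a,b)$, start with $y=b$. For $j=k,k-1,\ldots,1$ in turn, if $y_j\neq a_j$, overwrite $(y_1,\ldots,y_{j-1})$ with $\pi_{j,a_j}^{-1}(y_j)$. The final value of $y_j$ depends only on $a_{j+1},\ldots,a_k$ and $b_j,\ldots,b_k$.

Suppose that $b\neq a$. The highest coordinate in which they differ is never overwritten, so the final $y$ differs from $a$. Let $j$ be the least index with $y_j\neq a_j$. The last overwriting took place at step $j$, and hence
\[\pi_{j,a_j}^{-1}(y_j)=(y_1,\ldots,y_{j-1})=(a_1,\ldots,a_{j-1}).\]
Thus $y_j$ is the point that $r(a)$ names in $M_j$. The second condition of Lemma \ref{lem_average} holds, and the lower bound of $\alpha_k$ follows.
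\end{proof}

\end{document}
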